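\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\modc}{\operatorname{mod}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Octahedra and localization without the octahedral axiom]{Octahedra and Verdier localization without the octahedral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The octahedral axiom is now known to be independent of the other axioms of a triangulated category. We show that in a Krull--Schmidt pre-triangulated category it nevertheless holds with only one commutativity relation removed. In particular, the axiom as stated in Hartshorne's \emph{Residues and Duality} is redundant for such categories, and is strictly weaker than Verdier's. We obtain this from a theorem on pre-$n$-angulated categories for all $n\geq3$. We also prove that every pre-triangulated category has a Verdier quotient by each thick subcategory. By contrast, the $3\times3$ lemma is equivalent to the full octahedral axiom.
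\end{abstract}

\maketitle

\section{Introduction}

A pre-triangulated category, in the sense of Puppe \cite{Pu}, is an additive category with a suspension $\Sigma$ and a class of distinguished triangles satisfying Verdier's axioms (TR1)--(TR3) \cite{Ve}. For about sixty years it was unknown whether the octahedral axiom (TR4) follows from these. In 2026 Chen, Ivanov, Liu, Lu, Sosnilo and Zhang showed that it does not \cite{CILLSZ}. The obstruction has since been studied in \cite{DM,HL}, and examples for the $n$-angulated categories of Geiss, Keller and Oppermann \cite{GKO} are given in \cite{DM,HHZ}.

To explain what these results leave open, we recall the axiom. Let $h=gf$, and let
\begin{equation}\label{three}
\begin{gathered}
X\xrightarrow{f}Y\xrightarrow{f'}Z'\xrightarrow{f''}\Sigma X,\qquad
Y\xrightarrow{g}Z\xrightarrow{g'}X'\xrightarrow{g''}\Sigma Y,\\
X\xrightarrow{h}Z\xrightarrow{h'}Y'\xrightarrow{h''}\Sigma X
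\end{gathered}
\end{equation}
be distinguished triangles. Axiom (TR4) asks for a distinguished triangle
\begin{equation}\label{fourth}
Z'\xrightarrow{a}Y'\xrightarrow{b}X'\xrightarrow{\Sigma f'\cdot g''}\Sigma Z'
\end{equation}
such that
\[
\text{(O1)}\ af'=h'g,\quad \text{(O2)}\ h''a=f'',\quad \text{(O3)}\ bh'=g',\quad \text{(O4)}\ g''b=\Sigma f\cdot h''.
\]
The relations (O2) and (O3) are faces of the octahedron, while (O1) and (O4) are squares inside it. Hartshorne's formulation \cite[Chapter I, \S1]{Har} requires only (O2) and (O3).

The first aim of this paper is to decide whether this shorter axiom is equivalent to (TR4), and whether it is independent of (TR1)--(TR3). The second aim is to decide whether the best known application of (TR4), the existence of Verdier quotients, depends on it. To our knowledge, these questions have not been answered before.

Our first theorem says that the cones of $f$, $gf$ and $g$ form a distinguished triangle without any fourth axiom.

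\begin{thm}[cf.\ Theorem \ref{weak}]\label{A}
Let $\T$ be a Krull--Schmidt pre-triangulated category. Given \eqref{three}, there is a distinguished triangle \eqref{fourth} satisfying \emph{(O1)}, \emph{(O2)} and \emph{(O3)}.
\end{thm}

Thus Hartshorne's axiom is redundant for Krull--Schmidt categories. Combined with \cite{CILLSZ}, this shows that the two definitions of a triangulated category are not equivalent; see Corollary \ref{hart}. We do not know whether the Krull--Schmidt hypothesis can be removed from Theorem \ref{A}. The next two theorems do not need it.

\begin{thm}[cf.\ Theorem \ref{verdier}]\label{B}
Let $\mathcal S$ be a thick subcategory of a pre-triangulated category $\T$. Then the Verdier quotient $\T/\mathcal S$ exists as a pre-triangulated category, its morphisms are given by a calculus of fractions, and the kernel of $\T\to\T/\mathcal S$ is $\mathcal S$.
\end{thm}

The usual proof of this statement for triangulated categories invokes both (TR4) and the $3\times 3$ lemma. Neither is available here, as our third theorem shows. It also shows that (O4) is where the strength of the axiom lies.

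\begin{thm}[cf.\ Theorem \ref{equiv}]\label{Cthm}
For a pre-triangulated category the following statements are equivalent.

(a) Axiom \emph{(TR4)} holds.

(b) The $3\times3$ lemma holds.

(c) Given \eqref{three}, there are $a$ and $b$ satisfying \emph{(O1)--(O4)} and $ba=0$.
\end{thm}

The method comes from Lin \cite{Lin}, who builds on Heller \cite{Hel} and on \cite{GKO}. Lin regards an $n$-angle in $\C$ as a periodic injective resolution in the Frobenius category $\modc\C$, and constructs $n$-angulations by choosing such resolutions. We use this point of view to correct resolutions instead. Mapping cones of morphisms of $n$-angles are always periodic injective resolutions. The failure of such a resolution to be an $n$-angle is measured by a stable automorphism of one of its cycle objects. We show that in the Krull--Schmidt case this automorphism can be absorbed into a single arrow, while a given morphism from an $n$-angle is preserved (Theorem \ref{correct}). This produces higher octahedra in every Krull--Schmidt pre-$n$-angulated category (Theorem \ref{higher}).

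The closest earlier result we know is due to Canonaco and K\"unzer \cite{CK}. They work in a triangulated category and prove, under a finiteness condition on an endomorphism ring, that certain squares in morphisms of triangles are homotopy cartesian. Our lifting of automorphisms is in the same spirit, but we do not assume (TR4). In Theorem \ref{Cthm}, the implication (a) $\Rightarrow$ (b) is classical, and the converse implications rest on Neeman's mapping cone axiom \cite{Ne1}. The argument for (b) $\Rightarrow$ (a) is short and may be known to experts.

The paper is organized as follows. In Section 2 we fix the definitions and prove some lemmas. In Section 3 we show how to correct periodic injective resolutions and construct higher octahedra. In Section 4 we specialize to $n=3$ and prove Theorems \ref{A} and \ref{Cthm}. Section 5 is devoted to Verdier localization.

\section{Definitions and preliminaries}

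All categories are skeletally small. Let $n\geq3$, and let $\C$ be an additive category with an automorphism $\Sigma$. We call $\C$ \emph{Krull--Schmidt} if each object is a finite direct sum of objects with local endomorphism rings. Idempotents then split in $\C$. We write $\modc\C$ for the category of finitely presented functors $\C^{op}\to\mathrm{Ab}$, and regard $\C$ as a full subcategory of it by the Yoneda embedding.

An \emph{$n$-$\Sigma$-sequence} is a diagram
\[
X_\bullet=(X_1\xrightarrow{x_1}X_2\xrightarrow{x_2}\cdots\xrightarrow{x_{n-1}}X_n\xrightarrow{x_n}\Sigma X_1).
\]
We extend it to all integer degrees by $X_{k+n}=\Sigma X_k$ and $x_{k+n}=\Sigma x_k$. It is \emph{exact} if the extended sequence is an exact sequence of functors. A \emph{morphism} $\varphi:X_\bullet\to Y_\bullet$ is a family $\varphi_k:X_k\to Y_k$ with $\varphi_{k+1}x_k=y_k\varphi_k$ and $\varphi_{k+n}=\Sigma\varphi_k$. Its \emph{mapping cone} has the term $X_{k+1}\oplus Y_k$ in degree $k$ and the differential $\mat{-x_{k+1}&0\\ \varphi_{k+1}&y_k}$. The mapping cone of a morphism of exact sequences is exact. A sequence is \emph{trivial} if it consists of one identity morphism in two adjacent degrees, together with its translates under $\Sigma$.

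\begin{defn}[\cite{GKO}]
We call $\C$ \emph{pre-$n$-angulated} if it is equipped with a class of $n$-$\Sigma$-sequences, the \emph{$n$-angles}, with the following properties.

(N1) The class contains the trivial sequences and is closed under isomorphisms, finite direct sums and direct summands. Every morphism of $\C$ occurs as $x_1$ in some $n$-angle.

(N2) A sequence $(x_1,\dots,x_n)$ is an $n$-angle if and only if its rotation $(x_2,\dots,x_n,(-1)^n\Sigma x_1)$ is one.

(N3) If $X_\bullet$ and $Y_\bullet$ are $n$-angles and $\varphi_2x_1=y_1\varphi_1$, then $(\varphi_1,\varphi_2)$ extends to a morphism $X_\bullet\to Y_\bullet$.

It is \emph{$n$-angulated} if in addition the following holds.

(N4) The extension in (N3) can be chosen so that its mapping cone is an $n$-angle.
\end{defn}

For $n=3$, the axioms (N1)--(N3) define a pre-triangulated category, and (N4) is then equivalent to (TR4); see \cite[Theorem 1.8]{Ne1} and \cite[Section 1.4]{Ne2}. From now on $\C$ is pre-$n$-angulated.

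\begin{lem}[{\cite[Proposition 2.5]{GKO}; \cite{Fr} for $n=3$}]\label{frob}
All $n$-angles are exact, and $\modc\C$ is an abelian Frobenius category. The objects of $\C$ are projective and injective in $\modc\C$.
\end{lem}

Kernels and images in $\modc\C$ are computed objectwise, so we may chase diagrams with elements. We write $u\equiv v$ if $u-v$ factors through a projective object. A \emph{stable isomorphism} is a morphism which is invertible modulo this relation.

For an exact sequence $X_\bullet$ put $Z_kX=\ker x_k$. Then $X_1\to X_2\to\cdots$ is a periodic injective resolution of $Z_1X$, as in \cite{Lin}. The Comparison Theorem takes the following form.

\begin{lem}\label{compare}
Let $X_\bullet$ and $Y_\bullet$ be exact, and let $\lambda_1:X_1\to Y_1$ map $Z_1X$ into $Z_1Y$.

(a) There are $\lambda_k:X_k\to Y_k$ for $2\leq k\leq n-1$ with $\lambda_kx_{k-1}=y_{k-1}\lambda_{k-1}$. They induce a morphism $d:Z_nX\to Z_nY$ with $dx_{n-1}=y_{n-1}\lambda_{n-1}$.

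(b) Up to $\equiv$, the morphism $d$ depends only on the restriction $Z_1X\to Z_1Y$ of $\lambda_1$. If this restriction is an isomorphism, then $d$ is a stable isomorphism.

(c) Every $d'\equiv d$ is induced by a suitable choice of $\lambda_2,\dots,\lambda_{n-1}$.
\end{lem}

\begin{proof}
Parts (a) and (b) are the usual comparison of injective resolutions. For (c), write $d'-d=\beta\alpha$ with $\alpha:Z_nX\to I$, $\beta:I\to Z_nY$ and $I$ projective. Lift $\beta$ to $\tilde\beta:I\to Y_{n-1}$, and add $\tilde\beta\alpha x_{n-1}$ to $\lambda_{n-1}$. This does not change $\lambda_{n-1}x_{n-2}$.
\end{proof}

The next lemma is a case of the invariance of $n$-angles under weak isomorphisms \cite{GKO}; see also \cite{Lin}. We include a proof.

\begin{lem}\label{weakiso}
Assume that idempotents split in $\C$. Let $\lambda:F_\bullet\to E_\bullet$ be a morphism of exact sequences such that $\lambda_1$ and $\lambda_n$ are isomorphisms. If $F_\bullet$ is an $n$-angle, then so is $E_\bullet$.
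\end{lem}

\begin{proof}
For $2\leq k\leq n-2$, add to $F_\bullet$ the trivial sequence on $E_k$ in degrees $k$ and $k+1$, and map it to $E_\bullet$ by $(1,e_k)$. We may thus assume that $\lambda_k$ is an epimorphism for $1\leq k\leq n-2$. Since $\lambda_n$ maps $Z_nF$ onto $Z_nE$, we have $E_{n-1}=\im\lambda_{n-1}+\im e_{n-2}$. Moreover $\im e_{n-2}=\im(e_{n-2}\lambda_{n-2})\subseteq\im\lambda_{n-1}$. Hence $\lambda$ is a split epimorphism in each degree.

Its kernel $G_\bullet$ is an exact sequence in $\C$ with $G_1=G_n=0$. A bounded exact complex of projectives splits, so $G_\bullet$ is a finite direct sum of trivial sequences. Morphisms from $F_\bullet$ to the trivial sequence on $U$ in degrees $k$ and $k+1$ correspond to morphisms $F_{k+1}\to U$. Therefore the degreewise split monomorphism $G_\bullet\to F_\bullet$ has a retraction, and $E_\bullet$ is a direct summand of $F_\bullet$.
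\end{proof}

\begin{lem}\label{lift}
Assume that $\C$ is Krull--Schmidt. Let $N\in\modc\C$, and let $u:N\to N$ be a stable isomorphism. Then $u\equiv u'$ for some automorphism $u'$ of $N$.
\end{lem}

\begin{proof}
The projective objects of $\modc\C$ are those of $\C$. The object $N$ is a quotient of some $X\in\C$, and each projective summand of $N$ is a summand of $X$. Hence $N=N_0\oplus I$, where $I\in\C$ and $N_0$ has no nonzero summand in $\C$.

Let $\alpha:N_0\to P$ and $\beta:P\to N_0$ with $P\in\C$. No component of $\alpha\beta$ between indecomposable summands of $P$ is invertible, since otherwise such a summand would split off $N_0$. So $\alpha\beta$ lies in the radical of $\operatorname{End}(P)$. Thus $1+\alpha\beta$ is invertible, and so is $1+\beta\alpha$. It follows that every stable automorphism of $N_0$ is an automorphism. If $u_0$ is the component of $u$ on $N_0$, we can take $u'=u_0\oplus1_I$.
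\end{proof}

\section{Periodic injective resolutions and higher octahedra}

In this section $\C$ is a Krull--Schmidt pre-$n$-angulated category.

\subsection{Correcting one morphism}

Let $E_\bullet$ be an exact sequence and $\omega$ an automorphism of $Z_nE$. We denote by $E^\omega_\bullet$ the exact sequence obtained on replacing $e_{n-1}$ by the composite
\[
E_{n-1}\twoheadrightarrow Z_nE\xrightarrow{\ \omega\ }Z_nE\rightarrowtail E_n.
\]

\begin{thm}\label{correct}
Let $E_\bullet$ be exact, let $C_\bullet$ be an $n$-angle with $C_n=E_n$, and let $\iota:C_\bullet\to E_\bullet$ be a morphism with $\iota_n=1$. Then there is an automorphism $\omega$ of $Z_nE$ such that $E^\omega_\bullet$ is an $n$-angle and $\iota$ is still a morphism $C_\bullet\to E^\omega_\bullet$.
\end{thm}

\begin{proof}
Put $M=Z_nC$ and $K=Z_nE$. Since $\iota_n=1$, we have an inclusion $j:M\to K$.

By (N1) and (N2) there is an $n$-angle $F_\bullet$ whose last morphism is $e_n:E_n\to\Sigma E_1$. Then $Z_1F=Z_1E$ and $Z_nF=K$. By (N2) and (N3) there is a morphism $\kappa:C_\bullet\to F_\bullet$ with $\kappa_1=\iota_1$ and $\kappa_n=1$.

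Apply Lemma \ref{compare} to $F_\bullet$ and $E_\bullet$ with $\lambda_1=1$. We obtain $\lambda_2,\dots,\lambda_{n-1}$ and a stable isomorphism $d:K\to K$. The families $(\lambda_k\kappa_k)$ and $(\iota_k)$ agree in degree $1$, and they induce $dj$ and $j$ respectively. Hence $dj\equiv j$. We now change $d$ twice within its stable class, as Lemma \ref{compare}(c) allows.

First, write $dj-j=\beta\alpha$ with $\alpha:M\to I$, $\beta:I\to K$ and $I$ injective. Extend $\alpha$ to $\tilde\alpha:K\to I$ and replace $d$ by $d-\beta\tilde\alpha$. Now $dj=j$.

Second, let $\pi:K\to N=K/M$ be the projection, and let $\bar d$ be the endomorphism of $N$ induced by $d$. The endomorphism $(1,d,\bar d)$ of the short exact sequence $0\to M\to K\to N\to0$ gives an endomorphism of a triangle in the stable category of $\modc\C$ \cite[Chapter I]{Hap}. Thus $\bar d$ is a stable isomorphism. By Lemma \ref{lift} there are $\alpha':N\to I'$ and $\beta':I'\to N$, with $I'$ projective, such that $\bar d+\beta'\alpha'$ is an automorphism. Choose $\tilde\beta':I'\to K$ with $\pi\tilde\beta'=\beta'$, and replace $d$ by $d+\tilde\beta'\alpha'\pi$. Now $d$ is the identity on $M$ and induces an automorphism of $N$. So $d$ is an automorphism of $K$.

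Put $\omega=d^{-1}$. Then $\omega e_{n-1}\lambda_{n-1}=f_{n-1}$, so $(1,\lambda_2,\dots,\lambda_{n-1},1)$ is a morphism $F_\bullet\to E^\omega_\bullet$. By Lemma \ref{weakiso}, $E^\omega_\bullet$ is an $n$-angle. Finally, $e_{n-1}\iota_{n-1}$ has image $M$, on which $\omega$ is the identity. Hence $\iota$ is a morphism $C_\bullet\to E^\omega_\bullet$.
\end{proof}

\begin{cor}\label{onearrow}
Let $1\leq k\leq n$. Every exact $n$-$\Sigma$-sequence becomes an $n$-angle after a suitable change of its $k$-th morphism alone. In particular, this holds for the mapping cone of every morphism of $n$-angles.
\end{cor}

\begin{proof}
By (N2) we may assume that $k=n-1$. Let $C_\bullet$ be the trivial sequence on $E_n$ in degrees $n$ and $n+1$, mapped to $E_\bullet$ by $(1,e_n)$, and apply Theorem \ref{correct}.
\end{proof}

\subsection{Higher octahedra}

Consider three $n$-angles
\begin{align*}
A_\bullet&=(A_1\xrightarrow{\alpha_1}A_2\xrightarrow{\alpha_2}A_3\to\cdots\to A_n\xrightarrow{\alpha_n}\Sigma A_1),\\
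B_\bullet&=(A_1\xrightarrow{\beta_1}B_2\xrightarrow{\beta_2}B_3\to\cdots\to B_n\xrightarrow{\beta_n}\Sigma A_1),\\
C_\bullet&=(A_2\xrightarrow{\gamma_1}B_2\xrightarrow{\gamma_2}C_3\to\cdots\to C_n\xrightarrow{\gamma_n}\Sigma A_2)
\end{align*}
with $\beta_1=\gamma_1\alpha_1$. By (N3) there is a morphism $\varphi:A_\bullet\to B_\bullet$ with $\varphi_1=1$ and $\varphi_2=\gamma_1$. Put
\[
E_1=A_3,\qquad E_2=A_4\oplus B_3,\qquad E_k=A_{k+2}\oplus B_{k+1}\oplus C_k\quad(3\leq k\leq n).
\]
Here, and in the matrices below, summands with index greater than $n$ are omitted. In particular $E_n=C_n$.

\begin{thm}\label{higher}
For every such $\varphi$ there is an $n$-angle $E_\bullet$ with the above terms and with the following properties.

(a) Its first morphism is $\mat{-\alpha_3\\ \varphi_3}$, and its last morphism is $\Sigma\alpha_2\cdot\gamma_n$.

(b) The morphisms $\alpha_2:A_2\to E_1$ and $\mat{0\\ \beta_2}:B_2\to E_2$, together with the inclusions $C_k\to E_k$ for $3\leq k\leq n$, form a morphism $C_\bullet\to E_\bullet$.
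\end{thm}

\begin{proof}
The mapping cone of $\varphi$ is exact. Its differential sends $x$ in the summand $A_1$ of degree $0$ to $(-\alpha_1x,x)\in A_2\oplus A_1$. So this summand and its translates under $\Sigma$ generate an exact subcomplex. Identify the quotient in degree $1$ with $A_2$ by $(y,x)\mapsto y+\alpha_1x$. The quotient complex is the exact sequence
\[
D_\bullet=\Big(A_2\xrightarrow{\mat{-\alpha_2\\ \gamma_1}}A_3\oplus B_2\xrightarrow{d_2}A_4\oplus B_3\to\cdots\to B_n\xrightarrow{d_n}\Sigma A_2\Big),
\]
where $d_2=\mat{-\alpha_3&0\\ \varphi_3&\beta_2}$. By Corollary \ref{onearrow} we may change $d_n$ so that $D_\bullet$ becomes an $n$-angle. This does not affect $d_1$ or $d_2$. By (N3) there is now a morphism $\psi:D_\bullet\to C_\bullet$ with $\psi_1=1$ and $\psi_2=(0,1)$.

The mapping cone of $\psi$ is exact. Its terms in degrees $0$, $1$ and $2$ are
\[
A_2\oplus C_0,\qquad A_3\oplus B_2\oplus A_2,\qquad D_3\oplus B_2 .
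\]
On the summand $A_2$ of degree $0$ the differential is $x\mapsto(\alpha_2x,-\gamma_1x,x)$. On the summand $B_2$ of degree $1$ it is $y\mapsto(-d_2(0,y),y)$. These two summands and their translates generate a subcomplex isomorphic to a direct sum of two trivial sequences. Let $E_\bullet$ be the quotient, which is exact. We identify its terms in degrees $0$, $1$ and $2$ with $C_0$, $A_3$ and $D_3$ by
\[
(x,c)\mapsto c,\qquad (u,y,x)\mapsto\alpha_2x-u,\qquad (w,y)\mapsto w+d_2(0,y).
\]
Then $E_\bullet$ has the required terms, $e_0=\alpha_2\gamma_0$, and $e_1u=d_2(u,0)$. This gives (a). Composing the inclusion of $C_\bullet$ into the mapping cone with the projection to $E_\bullet$, we obtain the morphism $\iota$ described in (b).

Since $\iota_n=1$, Theorem \ref{correct} turns $E_\bullet$ into an $n$-angle by changing only $e_{n-1}$, and $\iota$ remains a morphism. As $1<n-1<n$, property (a) is preserved.
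\end{proof}

\begin{rem}
The $n$-angle $E_\bullet$ has the shape prescribed by the higher octahedral axiom of Bergh and Thaule \cite{BT}, which is equivalent to (N4). That axiom also asks that the composite $B_n\to C_n\xrightarrow{\gamma_n}\Sigma A_2$ be equal to $\Sigma\alpha_1\cdot\beta_n$. The two corrections made in the proof need not respect this equation.
\end{rem}

\section{The octahedral axiom}

In the rest of the paper $\T$ is a pre-triangulated category.

\subsection{Hartshorne's axiom}

\begin{thm}\label{weak}
Assume that $\T$ is Krull--Schmidt. Given \eqref{three}, there is a morphism $a$ satisfying \emph{(O1)} and \emph{(O2)}. For every such $a$ there is a morphism $b$ satisfying \emph{(O3)} such that \eqref{fourth} is distinguished.
\end{thm}

\begin{proof}
Take for $A_\bullet$, $B_\bullet$ and $C_\bullet$ the triangles on $f$, $h$ and $g$. The relations (O1) and (O2) say that $\varphi=(1,g,a)$ is a morphism $A_\bullet\to B_\bullet$, so $a$ exists by (TR3). For $n=3$, Theorem \ref{higher} gives a distinguished triangle $(a,b,\Sigma f'\cdot g'')$ such that $(f',h',1)$ is a morphism from $C_\bullet$ to it. In particular $bh'=g'$.
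\end{proof}

\begin{cor}\label{hart}
Every Krull--Schmidt pre-triangulated category satisfies Hartshorne's form of the octahedral axiom. There is a category which is triangulated in the sense of \cite{Har}, but which does not satisfy \emph{(TR4)}.
\end{cor}

\begin{proof}
The first statement is contained in Theorem \ref{weak}. For the second we use the example of Chen, Liu, Lu and Zhang; see \cite{CILLSZ} and the account in \cite{HHZ}. It is a pre-triangulated structure failing (TR4) on the category of finitely generated projective modules over the preprojective algebra of type $A_5$ over $\mathbb F_2$. This category is Krull--Schmidt, since the algebra is finite-dimensional.
\end{proof}

\subsection{Conditions equivalent to (TR4)}

The \emph{$3\times3$ lemma} is the following statement \cite[Proposition 1.1.11]{BBD}. Every commutative square is the upper left corner of a diagram with three distinguished rows and three distinguished columns, in which all squares commute, except that the lower right square, ending in the double suspension, anticommutes.

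Let $X_\bullet$ and $Y_\bullet$ be distinguished triangles, and suppose that $\varphi_2x_1=y_1\varphi_1$. Write $X_\bullet[1]$ for the distinguished triangle $(-x_2,-x_3,-\Sigma x_1)$. Choose a distinguished triangle
\[
\Gamma=\Big(X_2\oplus Y_1\xrightarrow{F=\mat{-x_2&0\\ \varphi_2&y_1}}X_3\oplus Y_2\xrightarrow{F'}E\xrightarrow{F''}\Sigma X_2\oplus\Sigma Y_1\Big).
\]
We denote inclusions of summands by $i$ and projections by $p$. The last step of the following proof is the homotopy argument used in \cite[proof of Theorem 1.1]{Lin}.

\begin{lem}\label{horseshoe}
Suppose that there are morphisms of triangles $(i,i,a):Y_\bullet\to\Gamma$ and $(p,p,b):\Gamma\to X_\bullet[1]$ with $ba=0$. Then $(\varphi_1,\varphi_2)$ extends to a morphism $X_\bullet\to Y_\bullet$ whose mapping cone is distinguished.
\end{lem}

\begin{proof}
We work in $\modc\T$. We first show that $a$ is a monomorphism. Let $t\in Y_3$ with $at=0$. Then $(0,y_3t)=F''at=0$, so $t=y_2s$ for some $s$. Since $F'(0,s)=at=0$, we can write $(0,s)=F(q,r)$. Now $x_2q=0$, so $q=x_1q'$ for some $q'$. Hence $s=\varphi_2x_1q'+y_1r=y_1(\varphi_1q'+r)$, and $t=0$.

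Thus $Y_\bullet$ is a subcomplex of $\Gamma$, and $\Gamma/Y_\bullet$ is exact. Since $ba=0$, there is an induced morphism $\Gamma/Y_\bullet\to X_\bullet[1]$. It is an isomorphism in degrees $1$ and $2$, and hence in all degrees by the Five Lemma. So $0\to Y_3\to E\to\Sigma X_1\to0$ is exact, and it splits. Writing $E=\Sigma X_1\oplus Y_3$, we get
\[
F'=\mat{-x_3&0\\ \chi&y_2},\qquad F''=\mat{-\Sigma x_1&0\\ \Sigma\varphi_1'&y_3}
\]
for some $\chi$ and $\varphi_1'$. The equations $F'F=0$, $F''F'=0$ and $\Sigma F\cdot F''=0$ say that $(\varphi_1',\varphi_2,\chi)$ is a morphism $X_\bullet\to Y_\bullet$. Its mapping cone is $\Gamma$.

Since $y_1(\varphi_1-\varphi_1')=0$, there is $\theta:\Sigma X_1\to Y_3$ with $\Sigma(\varphi_1-\varphi_1')=y_3\theta$. Then $(\varphi_1,\varphi_2,\chi+\theta x_3)$ is also a morphism. The automorphism $\mat{1&0\\-\theta&1}$ of $E$ identifies $\Gamma$ with its mapping cone.
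\end{proof}

\begin{thm}\label{equiv}
The following statements are equivalent.

(a) The category $\T$ satisfies \emph{(TR4)}.

(b) The $3\times3$ lemma holds in $\T$.

(c) Given \eqref{three}, there are $a$ and $b$ satisfying \emph{(O1)--(O4)} and $ba=0$.
\end{thm}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is \cite[Proposition 1.1.11]{BBD}, and (a) $\Rightarrow$ (c) is clear. Since (N4) implies (TR4), it remains to deduce the hypothesis of Lemma \ref{horseshoe} from each of (b) and (c).

Assume (b). Apply it to the square with horizontal morphisms $y_1$ and $F$ and vertical morphisms $i$. A distinguished triangle is determined up to isomorphism by its first morphism. So we may assume that the first two rows are $Y_\bullet$ and $\Gamma$, and that the first two columns are the split triangles given by $i$ and $p$. By commutativity, the third row begins with $-x_2$, so we may assume that it is $X_\bullet[1]$. The first two morphisms of the third column are the required $a$ and $b$.

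Assume (c). We have $F=gf$, where $f$ and $g$ are the first morphisms of the triangles
\begin{gather*}
X_2\oplus Y_1\xrightarrow{\mat{1&0\\ \varphi_2&y_1}}X_2\oplus Y_2\xrightarrow{(-y_2\varphi_2,\ y_2)}Y_3\xrightarrow{\mat{0\\y_3}}\Sigma X_2\oplus\Sigma Y_1,\\
X_2\oplus Y_2\xrightarrow{\mat{-x_2&0\\0&1}}X_3\oplus Y_2\xrightarrow{(-x_3,\ 0)}\Sigma X_1\xrightarrow{\mat{-\Sigma x_1\\0}}\Sigma X_2\oplus\Sigma Y_2.
\end{gather*}
Both are distinguished: up to isomorphism they are $Y_\bullet$ and $X_\bullet[1]$, each with a trivial summand added. Apply (c) to these two triangles and $\Gamma$. The restriction of (O1) to $Y_2$, together with (O2), says that $(i,i,a)$ is a morphism $Y_\bullet\to\Gamma$. The relation (O3), together with the first component of (O4), says that $(p,p,b)$ is a morphism $\Gamma\to X_\bullet[1]$.
\end{proof}

\section{Verdier localization}

In this section no finiteness condition is imposed on $\T$. We first prove a version of Theorem \ref{weak} up to direct summands, and then construct the quotient.

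\subsection{Cones of composites}

\begin{lem}\label{summand}
Given \eqref{three}, put $c=\Sigma f'\cdot g''$ and choose a distinguished triangle
\[
Z'\xrightarrow{i}V\xrightarrow{j}X'\xrightarrow{c}\Sigma Z'.
\]
Then $Y'$ is a direct summand of $V\oplus V$.
\end{lem}

\begin{proof}
By (TR2) and (TR3) there is a morphism $(f',z,1)$ from $(g,g',g'')$ to $(i,j,c)$. There is also a morphism $(1,y,-g'')$ from $(i,j,c)$ to $(f'',-\Sigma f,-\Sigma f')$. Thus $z:Z\to V$ and $y:V\to\Sigma X$ satisfy
\[
zg=if',\qquad jz=g',\qquad yi=f'',\qquad \Sigma f\cdot y=g''j.
\]
We claim that $\ker z=\im h$ and $\ker\Sigma h\subseteq\im y$ in $\modc\T$.

We have $zh=if'f=0$. Conversely, let $zt=0$. Then $g't=0$, so $t=gt_1$ for some $t_1$, and $if't_1=0$. Hence $f't_1=f'(\Sigma^{-1}g'')t_2$ for some $t_2$, and so $t_1=(\Sigma^{-1}g'')t_2+ft_3$ for some $t_3$. Therefore $t=ht_3$.

Next, let $(\Sigma h)s=0$. Then $(\Sigma f)s=g''s_1$ for some $s_1$. Since $cs_1=0$, we can write $s_1=js_2$. Now $\Sigma f$ annihilates $s-ys_2$, so $s-ys_2=f''s_3=yis_3$ for some $s_3$. This proves the claim.

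The morphisms $z$ and $h'$ have the same kernel, and their targets are injective. Hence $z=z'h'$ and $h'=\kappa z$ for some $z':Y'\to V$ and $\kappa:V\to Y'$. Then $(1-\kappa z')h'=0$, so $1-\kappa z'=\psi h''$ for some $\psi:\Sigma X\to Y'$. Since $\im h''=\ker\Sigma h\subseteq\im y$ and $Y'$ is projective, $h''=y\lambda$ for some $\lambda:Y'\to V$. Consequently
\[
1_{Y'}=\kappa z'+(\psi y)\lambda,
\]
and $Y'$ is a retract of $V\oplus V$. In a pre-triangulated category every retract is a direct summand.
\end{proof}

For full additive subcategories $\mathcal X$ and $\mathcal Y$, let $\mathcal X*\mathcal Y$ consist of the objects $E$ which occur in a distinguished triangle $X\to E\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We write $\add$ for the closure under direct summands. The following associativity law underlies the notion of generation in \cite{BV}, where it is derived from (TR4).

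\begin{cor}
For full additive subcategories $\mathcal X$, $\mathcal Y$ and $\mathcal Z$ we have
\[
\add\big((\mathcal X*\mathcal Y)*\mathcal Z\big)=\add\big(\mathcal X*(\mathcal Y*\mathcal Z)\big).
\]
If $\T$ is Krull--Schmidt, then $(\mathcal X*\mathcal Y)*\mathcal Z=\mathcal X*(\mathcal Y*\mathcal Z)$.
\end{cor}

\begin{proof}
By duality it suffices to prove the inclusions from left to right. If $E\in(\mathcal X*\mathcal Y)*\mathcal Z$, there are morphisms $X\xrightarrow{f}D\xrightarrow{g}E$ with $X\in\mathcal X$ whose cones lie in $\mathcal Y$ and $\mathcal Z$ respectively. Let $Y'$ be the cone of $gf$. By Lemma \ref{summand}, $Y'\oplus U\in\mathcal Y*\mathcal Z$ for some $U$. Adding a trivial triangle gives $E\oplus U\in\mathcal X*(\mathcal Y*\mathcal Z)$. In the Krull--Schmidt case we can take $U=0$ by Theorem \ref{weak}.
\end{proof}

\subsection{The quotient}

A full additive subcategory $\mathcal S$ is \emph{thick} if it is closed under isomorphisms, $\Sigma^{\pm1}$, cones and direct summands. Let $\mathcal W$ be the class of morphisms whose cone lies in $\mathcal S$. Let $Q:\T\to\T/\mathcal S$ be the localization of $\T$ at $\mathcal W$.

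\begin{thm}\label{verdier}
Let $\mathcal S$ be a thick subcategory of a pre-triangulated category $\T$.

(a) The class $\mathcal W$ admits a calculus of left and right fractions.

(b) We have $QX=0$ if and only if $X\in\mathcal S$, and $Qw$ is invertible if and only if $w\in\mathcal W$.

(c) The triangles isomorphic to images of distinguished triangles make $\T/\mathcal S$ pre-triangulated. Every exact functor on $\T$ which annihilates $\mathcal S$ factors uniquely through $Q$ by an exact functor.
\end{thm}

\begin{proof}
(a) The class $\mathcal W$ contains the identities. It is closed under composition by Lemma \ref{summand}: if $Z'$ and $X'$ lie in $\mathcal S$, then so does $V$, and hence so does $Y'$.

Let $s:X\to Y$ lie in $\mathcal W$, and choose a distinguished triangle
\[
S\xrightarrow{k}X\xrightarrow{s}Y\xrightarrow{l}\Sigma S
\]
with $S\in\mathcal S$. Given $u:X\to X_1$, let $s_1$ be the morphism from $X_1$ to the cone of $uk$. Then $s_1\in\mathcal W$, and $s_1u$ factors through $s$ because $s_1uk=0$. Given $v:Y\to U$ with $vs=0$, write $v=ml$, and let $t$ be the morphism from $U$ to the cone of $m$. Then $t\in\mathcal W$ and $tv=0$. These statements and their duals are the remaining conditions of \cite[Chapter I]{GZ}.

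(b) By (a), the category $\T/\mathcal S$ and the functor $Q$ are additive. Moreover, $\operatorname{Hom}(QU,Q-)$ is the filtered colimit of the functors $\T(U',-)$ over the morphisms $U'\to U$ in $\mathcal W$. Hence it sends distinguished triangles to long exact sequences.

We have $QX=0$ if and only if some zero morphism $X\to D$ lies in $\mathcal W$. The cone of such a morphism is $D\oplus\Sigma X$. Since $\mathcal S$ is thick, this happens if and only if $X\in\mathcal S$. By the long exact sequences and the Yoneda Lemma, $Qw$ is invertible if and only if $Q$ annihilates the cone of $w$.

(c) Since $\mathcal W$ is stable under $\Sigma^{\pm1}$, the suspension descends to $\T/\mathcal S$. Every morphism of $\T/\mathcal S$ is isomorphic, as an arrow, to the image of a morphism of $\T$. So (TR1) and (TR2) are inherited from $\T$.

For (TR3), let $X_\bullet$ and $Y_\bullet$ be distinguished in $\T$, and let $\varphi_1$ and $\varphi_2$ be morphisms of $\T/\mathcal S$ with $\varphi_2\cdot Qx_1=Qy_1\cdot\varphi_1$. Write $\varphi_1=(Qs_1)^{-1}Qu_1$ with $s_1:Y_1\to U_1$ in $\mathcal W$. By (a) there are $s_2:Y_2\to U_2$ in $\mathcal W$ and $v:U_1\to U_2$ with $vs_1=s_2y_1$. After composing $s_2$ and $v$ with a further morphism of $\mathcal W$, we may assume that $\varphi_2=(Qs_2)^{-1}Qu_2$ and $vu_1=u_2x_1$ for some $u_2$.

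Extend $v$ to a distinguished triangle $U_\bullet$. By (TR3) in $\T$ we obtain morphisms $(u_1,u_2,u_3):X_\bullet\to U_\bullet$ and $(s_1,s_2,s_3):Y_\bullet\to U_\bullet$. The long exact sequences in (b) and the Five Lemma show that $Qs_3$ is invertible. Then $\varphi_3=(Qs_3)^{-1}Qu_3$ completes $(\varphi_1,\varphi_2)$ to a morphism of triangles.

Finally, an exact functor which annihilates $\mathcal S$ inverts $\mathcal W$, so it factors uniquely through $Q$. The induced functor is exact by the definition of the distinguished triangles of $\T/\mathcal S$.
\end{proof}

\end{document}
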